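\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exam}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{On the Scaling Limits of Layered Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The short and long time limit theorems of Houdr\'e and Kawai for layered
stable processes are given an elementary proof.
By Scheff\'e's lemma, the rescaled L\'evy measure tends to the stable one in
a weighted total variation. The two processes are then made equal in law by
adding a negligible L\'evy process to each.
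No convergence criterion for infinitely divisible laws and no tightness
criterion is needed.
The original statements require a tail condition, which is tacit there, and
a correction of some centering terms. Both are shown to be necessary.
\end{abstract}

\section{Introduction and preliminaries}

A layered stable process is a L\'evy process whose jump intensity follows one
power law, of index $\alpha$, near the origin and another, of index $\beta$,
at infinity. The class is due to Houdr\'e and Kawai \cite{hk}, whose main
result (Theorems 3.1 and 3.2 there) identifies its scaling limits. These are
$\alpha$-stable in short time, and $\beta$-stable or Gaussian in long time
according as $\beta<2$ or $\beta>2$.
Results of this type for related classes can be found in
Rosi\'nski \cite{ros}, in Rosi\'nski and Sinclair \cite{rs} and in Caballero,
Pardo and P\'erez \cite{cpp}, while Grabchak \cite{gr1,gr2} describes the
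full domains of attraction by means of regular variation.
The usual method treats the law at time one, through its generating triplet or
its characteristic exponent, and then reaches the paths by a theorem of
Skorohod. In \cite{hk}, the three components of the triplet are examined
separately in each of the three regimes.

Here we compare the rescaled process directly with its stable limit.
Two L\'evy measures can both be completed to their maximum, and Doob's
inequality shows that the added jumps are negligible if the measures are close
(Lemma \ref{comparison}). A single application of Scheff\'e's lemma supplies
this closeness, for every index and at both ends of the time axis
(Proposition \ref{layer}). Each stable limit then takes a few lines
(Theorems \ref{short} and \ref{long}). The Gaussian limit also comes from
Doob's inequality, by a standard discretization.

We refer throughout to the March 2005 preprint of \cite{hk}. Read literally,
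its statements on stable limits are false in some cases: the asymptotics of the
L\'evy measure cannot be wholly nonuniform in the direction, and the
centering is incorrect for certain indices. We prove the corrected statements
for all indices, and show that they contain every case in which the original
ones are true (Proposition \ref{sharp} and Remark \ref{original}).

The idea of proving stable limit theorems by coupling is found in Simons and
Stout \cite{ss}. Lemma \ref{comparison} is a distributional form of Poisson
thinning, which underlies the rejection method of Rosi\'nski \cite{ros2}.
The closest work is that of Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c
\cite{gkm}, who thin a common dominating L\'evy measure to obtain short time
Wasserstein rates, for $\alpha\ne1$ and under a second order condition on the
density. Our contribution is the combination with Scheff\'e's lemma, which
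needs no such condition, and the short proof that results.

We now fix the notation. The Euclidean norm is $\|\cdot\|$, the unit sphere is
$S^{d-1}$, and $T_r\rho$ is the image of a measure $\rho$ under $z\mapsto rz$.
Convergence in law in the Skorohod space $\mathbb{D}([0,\infty),\R^d)$ is
written $\dto$. Limits in a continuous parameter are taken along arbitrary
sequences. For a L\'evy measure $\rho$, or a difference of two such measures, set
\[
 [\rho]:=\int(1\wedge\|z\|^2)\,|\rho|(dz).
\]
The variation and the positive part of $\rho-\rho'$ are defined through
densities with respect to $\rho+\rho'$.
We denote by $L(\rho;b)$ the law of the L\'evy process with characteristic exponent
\[
 i\langle y,b\rangle+\int\big(e^{i\langle y,z\rangle}-1
 -i\langle y,z\rangle\one_{\{\|z\|\le1\}}\big)\rho(dz).
\]
The pairs $(\rho;b)$ add when independent processes are added. If
$X\sim L(\nu;0)$, $a,h>0$ and $\eta\in\R^d$, a change of variables shows that
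$\{a^{-1}(X_{ht}+ht\eta):t\ge0\}$ has law
\begin{equation}\label{scaling}
 L\Big(hT_{1/a}\nu\,;\ \frac ha\Big(\eta+\int z\big(\one_{\{\|z\|\le a\}}
 -\one_{\{\|z\|\le1\}}\big)\nu(dz)\Big)\Big).
\end{equation}
For $\gamma\in(0,2)$ and a finite measure $\sigma$ on $S^{d-1}$, let
$\nu^\gamma_\sigma$ be the measure $r^{-\gamma-1}dr\,\sigma(d\xi)$ in the polar
coordinates $z=r\xi$. The stable law called $S_\gamma(\sigma;0)$ in \cite{hk} is
\[
 S_\gamma(\sigma;0)=L\Big(\nu^\gamma_\sigma;\int g_\gamma\,d\nu^\gamma_\sigma\Big),
 \qquad
 g_\gamma(z):=
 \begin{cases}
 z\one_{\{\|z\|\le1\}},&\gamma<1,\\
 0,&\gamma=1,\\
 -z\one_{\{\|z\|>1\}},&\gamma>1.
 \end{cases}
\]

Besides the L\'evy--It\^o decomposition (Sato \cite{sato}) and Doob's
inequality, we use two textbook facts. The first is Scheff\'e's lemma: if
$0\le f_n\to f$ pointwise and $\int f_n\to\int f<\infty$, then
$\int|f_n-f|\to0$. The second is the approximation form of Slutsky's lemma,
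Theorem 3.2 of Billingsley \cite{bil}, which reads as follows for the metric of
Section 16 of that book.

\begin{Lem}\label{slutsky}
Let $Z^{n,k}\dto Z^k$ as $n\to\infty$ for each $k$, and let $Z^k\dto Z$.
Then $Y^n\dto Z$, provided that for all $T,\epsilon>0$,
\[
 \lim_{k\to\infty}\limsup_{n\to\infty}
 \P\Big(\sup_{t\le T}\|Y^n_t-Z^{n,k}_t\|>\epsilon\Big)=0.
\]
In particular, a limit in law is unchanged by adding processes that tend to
zero locally uniformly in probability.
\end{Lem}

\section{Definition and basic properties}

We start from the definition given in \cite{hk}, in which we allow $q$, $c_1$
and $c_2$ to vanish.

\begin{Def}\label{def}
Let $\alpha\in(0,2)$ and $\beta>0$, and let $\nu=q(r,\xi)\,dr\,\sigma(d\xi)$ be a
L\'evy measure, with $\sigma$ a finite measure on $S^{d-1}$. Suppose that, for
each $\xi$,
\begin{equation}\label{rays}
 \lim_{r\to0}r^{\alpha+1}q(r,\xi)=c_1(\xi),\qquad
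 \lim_{r\to\infty}r^{\beta+1}q(r,\xi)=c_2(\xi),
\end{equation}
where $c_1,c_2\in L^1(\sigma)$. A process with law $L(\nu;0)$ is then said to
be layered stable, and its law is denoted by $LS_{\alpha,\beta}(\sigma,q;0)$.
\end{Def}

Put $\sigma_j(d\xi):=c_j(\xi)\sigma(d\xi)$, $j=1,2$. The restrictions of $\nu$
to $\{\|z\|\le1\}$ and to $\{\|z\|>1\}$ are its {\it inner} and {\it outer
layers}. Integrating (\ref{rays}) formally gives the {\it tail conditions}
\begin{align}
 r^\alpha\nu(\|z\|>r)&\to\sigma_1(S^{d-1})/\alpha,\quad\text{as }r\to0,\label{T0}\\
 r^\beta\nu(\|z\|>r)&\to\sigma_2(S^{d-1})/\beta,\quad\text{as }r\to\infty.\label{Tinf}
\end{align}
Dominated convergence justifies (\ref{T0}) whenever $r^{\alpha+1}q(r,\cdot)$ is
bounded, for small $r$, by a fixed $\sigma$-integrable function, and similarly
for (\ref{Tinf}). Both conditions therefore hold if the asymptotics
(\ref{rays}) are uniform in $\xi$, as the passages to the limit in \cite{hk}
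tacitly assume. In particular, they always hold when $d=1$.

\begin{Exam}\label{example}{\rm
For $d\ge2$ the tail conditions are not automatic. Let
$q_0(r):=r^{-\alpha-1}\one_{(0,1]}(r)+r^{-\beta-1}\one_{(1,\infty)}(r)$, and
partition $(0,\infty)$ into the sets
$E_n:=[2^{-n},2^{1-n})\cup[2^{n-1},2^n)$, $n\ge1$. Take distinct points
$\pm\xi_n$ of $S^{d-1}$ and set
\[
 \sigma:=\sum_{n\ge1}2^{-n-1}(\delta_{\xi_n}+\delta_{-\xi_n}),\qquad
 q(r,\pm\xi_n):=q_0(r)\big(1+2^n\one_{E_n}(r)\big),
\]
with $q=q_0$ in all other directions. Then (\ref{rays}) holds with
$c_1=c_2=1$, while $\int q(r,\xi)\sigma(d\xi)=2q_0(r)$. So $\nu$ is a symmetric
layered stable L\'evy measure for which the limits in (\ref{T0}) and
(\ref{Tinf}) are twice the required values.
}\end{Exam}

The next two results carry the proof of both stable limits. The first passes
from measures to paths.

\begin{Lem}\label{comparison}{\rm (Comparison)}
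Let $Y^n\sim L(\rho_n;b_n)$ and $Y\sim L(\rho;b)$. If $[\rho_n-\rho]\to0$ and
$b_n\to b$, then $Y^n\dto Y$.
\end{Lem}

\begin{proof}
Let $R\sim L(\lambda;v)$. Then $R_t-vt$ is the sum of a martingale $M$ with
$\E\|M_T\|^2=T\int_{\|z\|\le1}\|z\|^2\lambda(dz)$ and of a compound Poisson
process of rate $\lambda(\|z\|>1)$. By Doob's inequality,
\begin{equation}\label{doob}
 \P\Big(\sup_{t\le T}\|R_t-vt\|>\epsilon\Big)\le T\epsilon^{-2}[\lambda],
 \qquad 0<\epsilon\le1.
\end{equation}
Take $A^n\sim L((\rho-\rho_n)^+;0)$ independent of $Y^n$, and
$B^n\sim L((\rho_n-\rho)^+;b_n-b)$ independent of $Y$. Then
\[
 Y^n+A^n\quad\text{and}\quad Y+B^n\quad\text{both have law }L(\rho_n\vee\rho;b_n).
\]
By (\ref{doob}), $A^n$ and $B^n$ tend to zero locally uniformly in probability.
Lemma \ref{slutsky} gives $Y+B^n\dto Y$, hence $Y^n+A^n\dto Y$, hence $Y^n\dto Y$.
\end{proof}

The second verifies the hypotheses of the lemma for a single layer.

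\begin{Prop}\label{layer}{\rm (Scaling of a layer)}
Let $\gamma\in(0,2)$, $e\in\{0,\infty\}$ and $\mu=p(r,\xi)\,dr\,\sigma(d\xi)$.
Let $\sigma'(d\xi)=c(\xi)\sigma(d\xi)$ be a finite measure. Assume that
$\ell(r):=r^\gamma\mu(\|z\|>r)$ is bounded on $(0,\infty)$ and that, as $r\to e$,
\[
 r^{\gamma+1}p(r,\xi)\to c(\xi)\ \text{ for each }\xi,\qquad
 \ell(r)\to\sigma'(S^{d-1})/\gamma.
\]
Then $g_\gamma$ is integrable with respect to $\mu_a:=a^\gamma T_{1/a}\mu$ for
every $a>0$ and, as $a\to e$,
\[
 [\mu_a-\nu^\gamma_{\sigma'}]\to0,\qquad
 \int g_\gamma\,d\mu_a\to\int g_\gamma\,d\nu^\gamma_{\sigma'}.
\]
\end{Prop}

\begin{proof}
Let $w(r):=r^{\gamma+\delta}\wedge r^{\gamma-\delta}$, where $\delta>0$ is so
small that $[\gamma-\delta,\gamma+\delta]$ contains no integer other than,
possibly, $\gamma$. Then $w(\|z\|)$ dominates both $1\wedge\|z\|^2$ and
$\|g_\gamma(z)\|$, and $w'(s)s^{-\gamma}$ is positive and integrable on
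$(0,\infty)$. Since $\mu_a(\|z\|>s)=s^{-\gamma}\ell(as)$, Fubini's theorem and
bounded convergence give
\[
 \int w(\|z\|)\mu_a(dz)=\int_0^\infty w'(s)s^{-\gamma}\ell(as)\,ds
 \ \to\ \int w(\|z\|)\nu^\gamma_{\sigma'}(dz),
\]
all these integrals being finite. With respect to $dr\,\sigma(d\xi)$, the density
$a^{\gamma+1}p(ar,\xi)$ of $\mu_a$ tends pointwise to the density
$c(\xi)r^{-\gamma-1}$ of $\nu^\gamma_{\sigma'}$. By Scheff\'e's lemma,
$\int w(\|z\|)\,|\mu_a-\nu^\gamma_{\sigma'}|(dz)\to0$, and both limits follow.
\end{proof}

\section{Short and long time behavior}

In this section $X\sim LS_{\alpha,\beta}(\sigma,q;0)$ has L\'evy measure $\nu$.
In short time, Proposition \ref{layer} is applied to the inner layer, and the
outer layer disappears.

\begin{Thm}\label{short}\underline{Short time behavior}:
Assume (\ref{T0}), and let
\[
 \eta_h=
 \begin{cases}
 \int_{\|z\|\le1}z\,\nu(dz),&\text{if }\alpha<1,\\
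 \int_{h<\|z\|\le1}z\,\nu(dz),&\text{if }\alpha=1,\\
 \text{any fixed vector }\eta,&\text{if }\alpha>1.
 \end{cases}
\]
Then, with $X^{(\alpha)}\sim S_\alpha(\sigma_1;0)$,
\[
 \{h^{-1/\alpha}(X_{ht}+ht\eta_h):t\ge0\}\dto\{X^{(\alpha)}_t:t\ge0\},
 \quad\text{as }h\to0.
\]
\end{Thm}

\begin{proof}
Put $a=h^{1/\alpha}<1$ and let $\mu$ be the inner layer. The function
$r^\alpha\mu(\|z\|>r)$ is locally bounded, vanishes for $r\ge1$, and has the
limit (\ref{T0}) at zero. So Proposition \ref{layer} applies with
$\gamma=\alpha$ and $e=0$; in particular $\eta_h$ is well defined. By
(\ref{scaling}), the rescaled process has law $L(\nu_a;b_h)$, where
$\nu_a=hT_{1/a}\nu$ and
\[
 b_h=\frac ha\Big(\eta_h-\int_{a<\|z\|\le1}z\,\nu(dz)\Big)
 =\int g_\alpha\,d\mu_a+\one_{\{\alpha>1\}}h^{1-1/\alpha}\eta.
\]
The last term tends to zero, and so does $[\nu_a-\mu_a]\le h\,\nu(\|z\|>1)$.
Hence $[\nu_a-\nu^\alpha_{\sigma_1}]\to0$ and
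$b_h\to\int g_\alpha\,d\nu^\alpha_{\sigma_1}$, and Lemma \ref{comparison} applies.
\end{proof}

In long time the two layers exchange roles, as long as $\beta<2$. For
$\beta>2$ both of them contribute to the limiting covariance.

\begin{Thm}\label{long}\underline{Long time behavior}:

\noindent(i) Let $\beta\in(0,2)$, assume (\ref{Tinf}), and let
\[
 \eta_h=
 \begin{cases}
 \text{any fixed vector }\eta,&\text{if }\beta<1,\\
 -\int_{1<\|z\|\le h}z\,\nu(dz),&\text{if }\beta=1,\\
 -\int_{\|z\|>1}z\,\nu(dz),&\text{if }\beta>1.
 \end{cases}
\]
Then, with $X^{(\beta)}\sim S_\beta(\sigma_2;0)$,
\[
 \{h^{-1/\beta}(X_{ht}+ht\eta_h):t\ge0\}\dto\{X^{(\beta)}_t:t\ge0\},
 \quad\text{as }h\to\infty.
\]

\noindent(ii) Assume that $\int\|z\|^2\nu(dz)<\infty$, as is the case when
$\beta>2$ and (\ref{Tinf}) holds. Let $\eta=-\int_{\|z\|>1}z\,\nu(dz)$, and let
$W$ be a centered Brownian motion with covariance matrix $\int zz'\nu(dz)$. Then
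\[
 \{h^{-1/2}(X_{ht}+ht\eta):t\ge0\}\dto\{W_t:t\ge0\},\quad\text{as }h\to\infty.
\]
\end{Thm}

\begin{proof}
(i) Put $a=h^{1/\beta}>1$ and let $\mu$ be the outer layer. It is a finite
measure, so (\ref{Tinf}) makes $r^\beta\mu(\|z\|>r)$ bounded, and Proposition
\ref{layer} applies with $\gamma=\beta$ and $e=\infty$; in particular $\eta_h$
is well defined. The rescaled process has law $L(\nu_a;b_h)$, where
$\nu_a=hT_{1/a}\nu$ and
\[
 b_h=\frac ha\Big(\eta_h+\int_{1<\|z\|\le a}z\,\nu(dz)\Big)
 =\int g_\beta\,d\mu_a+\one_{\{\beta<1\}}h^{1-1/\beta}\eta.
\]
The last term tends to zero, and so does
$[\nu_a-\mu_a]\le h^{1-2/\beta}[\nu]$. Lemma \ref{comparison} applies as before.

(ii) The rescaled process $Y^h$ is a martingale with
$\E\|Y^h_t\|^2=t\int\|z\|^2\nu(dz)$. Its exponent satisfies
\begin{equation}\label{clt}
 \int h\Big(e^{i\langle y,z\rangle/\sqrt h}-1-\frac{i\langle y,z\rangle}{\sqrt h}\Big)\nu(dz)
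 \to-\frac12\int\langle y,z\rangle^2\nu(dz),
\end{equation}
because the integrand is dominated by $\langle y,z\rangle^2/2$. Thus $Y^h_\delta$
tends in law to $W_\delta$ for each $\delta>0$. On a bounded interval, the step
process $Y^h_{\delta\lfloor t/\delta\rfloor}$ is built from finitely many
independent copies of $Y^h_\delta$, so
$\{Y^h_{\delta\lfloor t/\delta\rfloor}\}\dto\{W_{\delta\lfloor t/\delta\rfloor}\}$.
The latter process tends to $W$ locally uniformly as $\delta\to0$.
Doob's inequality for the submartingale $(\|Y^h_t\|-\epsilon)^+$, used once on
each step, gives
\[
 \P\Big(\sup_{t\le T}\|Y^h_t-Y^h_{\delta\lfloor t/\delta\rfloor}\|>2\epsilon\Big)
 \le\frac{T+\delta}{\delta\epsilon}\,\E(\|Y^h_\delta\|-\epsilon)^+.
\]
As the second moments are bounded, the last expectation tends, as
$h\to\infty$, to
$\E(\|W_\delta\|-\epsilon)^+\le\epsilon^{-3}\delta^2\,\E\|W_1\|^4$.
The upper limit of the probability is therefore $O(\delta)$, and
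Lemma \ref{slutsky} finishes the proof.
\end{proof}

Both theorems are now proved. We close the section by checking that their
hypotheses and centerings give up nothing.

\begin{Prop}\label{sharp}{\rm (Sharpness)}
Let $(\gamma,j)=(\alpha,1)$ and $h\to0$, or let $(\gamma,j)=(\beta,2)$ with
$\beta<2$ and $h\to\infty$. For arbitrary vectors $\eta'_h$, the processes
$\{h^{-1/\gamma}(X_{ht}+ht\eta'_h):t\ge0\}$ converge in law to
$S_\gamma(\sigma_j;0)$ if and only if the corresponding tail condition holds and
$d_h:=h^{1-1/\gamma}(\eta'_h-\eta_h)\to0$.
\end{Prop}

\begin{proof}
Sufficiency follows from the theorems and Lemma \ref{slutsky}. Conversely,
assume the convergence. The functional $J(x):=\sup_{t\le1}\|x_t-x_{t-}\|$ is
continuous at every path without a jump at time one
(Jacod and Shiryaev \cite{js}, Section VI.2). Under $L(\rho;b)$ we have
$\P(J\le1)=\exp(-\rho(\|z\|>1))$, and $\P(J=1)=0$ when $\rho$ is stable. Hence
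$h\,\nu(\|z\|>h^{1/\gamma})\to\sigma_j(S^{d-1})/\gamma$, which is the tail
condition. The theorems now apply, so $V_h:=h^{-1/\gamma}(X_h+h\eta_h)$ and
$V_h+d_h$ have the same limit law. Then $d_h$ stays bounded, and each of its
limit points is a translation preserving that law. Thus $d_h\to0$.
\end{proof}

\begin{Rem}\label{original}{\rm
Theorem \ref{long} (ii) is Theorem 3.2 (ii) of \cite{hk}, whose statement
presupposes a finite second moment since it involves $\int zz'\nu(dz)$.
The stable statements of \cite{hk} have the form considered in Proposition
\ref{sharp}, so they follow from Theorems \ref{short} and \ref{long} whenever
they are true. They differ from these theorems in three respects only.

(a) The tail conditions are not stated. Example \ref{example} shows that they
cannot be omitted, even for symmetric processes.

(b) When the relevant index equals one, no centering is used. This is correct
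exactly when $\eta_h\to0$, for instance when $\nu$ is symmetric. It fails for
$d=1$, $\sigma=\delta_1$ and $q=q_0$, where $\eta_h=-\ln h$ in both regimes.

(c) An extra drift $-t(\alpha-1)^{-1}\int\xi\,\sigma_1(d\xi)$ is included in short
time when $\alpha>1\ge\beta$, and an extra drift
$t(1-\beta)^{-1}\int\xi\,\sigma_2(d\xi)$ in long time when $\beta<1\le\alpha$.
These terms shift the limit by the same drift, and must be deleted unless they
vanish. For the first one this can also be seen without computation. Changing
the outer layer leaves the process unchanged up to a positive random time, so
the short time limit cannot depend on whether $\beta\le1$.

For all other indices, the centering of \cite{hk} is one of those allowed in
Theorems \ref{short} and \ref{long}.
}\end{Rem}

\section{Concluding remarks}

\noindent$\bullet$ The proof in \cite{hk} relies on Skorohod's theorem, by which
L\'evy processes converge in $\mathbb{D}([0,\infty),\R^d)$ as soon as their laws
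at time one converge (Kallenberg \cite{kal}, Theorem 15.17). We have not used
it. A reader who grants it can shorten the argument further. Lemma
\ref{comparison} then follows at once from
\[
 \big|e^{i\langle y,z\rangle}-1-i\langle y,z\rangle\one_{\{\|z\|\le1\}}\big|
 \le(2+\|y\|^2)(1\wedge\|z\|^2),
\]
and the proof of Theorem \ref{long} (ii) ends at (\ref{clt}).

\vspace{1em}
\noindent$\bullet$ Theorem \ref{short} uses nothing about the outer layer except
that it is finite, and Theorem \ref{long} (i) uses nothing about the inner layer
except that it is a L\'evy measure. Part (ii) needs only a second moment. The
same proof thus gives the short time limits of the proper tempered stable
processes of \cite{ros} and of the Lamperti stable processes of \cite{cpp}. For
both classes $r^{\alpha+1}q(r,\xi)$ is bounded for $r\le1$ and tends to one as
$r\to0$.

\vspace{1em}
\noindent$\bullet$ Our comparison concerns the L\'evy measures and not the
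densities of the laws on path space. It is independent of the absolute
continuity results and the series representations of \cite{hk}, which are not
revisited here.

\begin{thebibliography}{99}

\bibitem{bil} Billingsley, P. (1999) {\it Convergence of Probability Measures},
2nd ed., Wiley.

\bibitem{cpp} Caballero, M.E., Pardo, J.C., P\'erez, J.L. (2010) On Lamperti
stable processes, {\it Probab. Math. Statist.} {\bf 30}; arXiv:0802.0851.

\bibitem{gkm} Gonz\'alez C\'azares, J., Kramer-Bang, D., Mijatovi\'c, A. (2024)
Asymptotically optimal Wasserstein couplings for the small-time stable domain of
attraction, arXiv:2411.03609.

\bibitem{gr1} Grabchak, M. (2015) Inversions of L\'evy measures and the relation
between long and short time behavior of L\'evy processes,
{\it J. Theoret. Probab.} {\bf 28}; arXiv:1207.4381.

\bibitem{gr2} Grabchak, M. (2013) A note on the multivariate CLT and convergence
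of L\'evy processes at long and short times, arXiv:1306.1885.

\bibitem{hk} Houdr\'e, C., Kawai, R. (2005) On layered stable processes,
arXiv:math/0503742. Journal version: {\it Bernoulli} {\bf 13} (2007), 252--278.

\bibitem{js} Jacod, J., Shiryaev, A.N. (2003) {\it Limit Theorems for Stochastic
Processes}, 2nd ed., Springer.

\bibitem{kal} Kallenberg, O. (2002) {\it Foundations of Modern Probability},
2nd ed., Springer.

\bibitem{ros2} Rosi\'nski, J. (2001) Series representations of L\'evy processes
from the perspective of point processes, in {\it L\'evy Processes: Theory and
Applications}, Birkh\"auser, 401--415.

\bibitem{ros} Rosi\'nski, J. (2007) Tempering stable processes,
{\it Stochastic Process. Appl.} {\bf 117}, 677--707.

\bibitem{rs} Rosi\'nski, J., Sinclair, J.L. (2010) Generalized tempered stable
processes, {\it Banach Center Publ.} {\bf 90}, 153--170.

\bibitem{sato} Sato, K. (1999) {\it L\'evy Processes and Infinitely Divisible
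Distributions}, Cambridge University Press.

\bibitem{ss} Simons, G., Stout, W. (1978) A weak invariance principle with
applications to domains of attraction, {\it Ann. Probab.} {\bf 6}, 294--315.

\end{thebibliography}

\end{document}
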